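\documentclass[12pt,preprint,nofootinbib,tightenlines,aps,prc]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\np}{\nabla_{\!\perp}}
\newcommand{\pp}{\partial_{\!\perp}}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cI}{\mathcal I}
\newcommand{\cU}{\mathcal U}
\newcommand{\ts}{\tilde\sigma}
\newcommand{\result}[2]{\medskip\noindent\textbf{Result #1.} \emph{#2}\medskip}

\begin{document}

\title{A note on the local second law and the linear stability of relativistic fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note determines what the local second law implies for a charged relativistic fluid when the spacetime is held fixed and the entropy current is not assumed to be canonical. On Minkowski space, and on every four-dimensional Einstein spacetime with non-negative cosmological constant, the answer is linear stability at long wavelengths. The second law forces the damping constants of the shear, diffusion and sound modes to be non-negative. Conversely, around any state where they are positive, we construct an entropy current with non-negative divergence for the nonlinear theory, to all orders in derivatives and for arbitrary higher-order transport coefficients. On these backgrounds the second law therefore imposes no equality on transport at any order. It allows a negative bulk viscosity and a violation of the Onsager relations. In flat space with background gauge fields it still fixes the chiral magnetic coefficient up to a constant, but it only bounds the chiral vortical coefficient, and we find the sharp bound at zero density. The textbook constraints return as soon as the Ricci tensor is positive along one timelike direction.
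\end{abstract}

\maketitle
\tableofcontents

\section{Regime of the second law and its applications}

Symmetry and the derivative expansion allow more transport coefficients than real fluids possess. The oldest tool for removing the surplus is the requirement that some entropy current have non-negative divergence \cite{Eckart,Landau}. It has been applied to anomalous fluids \cite{Son,Neiman}, superfluids \cite{BBMY}, second-order transport \cite{Romatschke,B12} and fluids without boosts \cite{Novak}, and it remains in use for mixtures and for fluids with spin \cite{Salazar,Gallegos}.

A second tool is linear response. One perturbs a homogeneous equilibrium and asks that the hydrodynamic modes decay and that the correlators respect time reversal. Martinoia and Singh \cite{MS}, following Kovtun \cite{Kovtun}, present the two tools side by side. For a charged fluid in flat space, their analysis of the canonical entropy current gives
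\begin{equation}\label{textbook}
\eta\geq0\,,\qquad \zeta\geq0\,,\qquad \sigma\geq0\,,\qquad \chi_T=0\,.
\end{equation}
Here $\eta$ and $\zeta$ are the viscosities, $\sigma$ is the conductivity, and $\chi_T$ multiplies the temperature gradient in the charge current. They recover the inequalities from the positivity of the spectral function, and the equality from the Onsager relations.

The second law asserts only that an entropy current exists. It does not say which one. In this note we allow every local current, keep the spacetime fixed, and find the resulting constraints at all orders. They are much weaker than \eqref{textbook}, and they can be read off from the dispersion relations.

\section{Approaches to constrain transport}

\subsection{Canonical approach}
The traditional derivation takes the entropy current from the covariant Euler relation and stops at first order \cite{Landau,Kovtun,MS}. For that current \eqref{textbook} is correct. It has long been understood, however, that the entropy flux is itself a constitutive quantity \cite{Muller}. See \cite{Paolucci} for a recent non-relativistic treatment.

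\subsection{Arbitrary backgrounds}
Bhattacharya, Bhattacharyya, Minwalla and Yarom \cite{BBMY} considered the general first-order current, and theirs is the closest earlier work. They found a non-canonical term whose divergence contains $R_{\mu\nu}u^\mu u^\nu$, and removed it by imposing the second law on \emph{every} metric. The same term is met and removed in \cite{B12,Novak}.

With arbitrary metrics, Romatschke \cite{Romatschke} and Bhattacharyya \cite{B12} obtained equalities among second-order coefficients, five in all for a neutral fluid. Such equalities express the existence of a hydrostatic partition function \cite{Banerjee,Jensen}. Once they hold, and the first-order dissipative coefficients are positive, an entropy current can be built to all orders by completing squares \cite{B13,HLR}.

\subsection{Schwinger-Keldysh formalism}
An all-order entropy current also follows from unitarity and the dynamical KMS symmetry of an effective action, provided the leading noise matrix is invertible \cite{GL,JMPY}. Here the hydrostatic equalities and the Onsager relations are built in from the start.

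\subsection{Fixed backgrounds}
None of these results says which fluids obey the second law on a given spacetime, even Minkowski space. To our knowledge this has not been worked out. We keep the term discarded in \cite{BBMY} and obtain the following.
\begin{enumerate}
\item At leading order the second law is equivalent to an explicit differential inequality for one function $\nu$ of the thermodynamic state (Sec.~\ref{sec:entropy}).
\item If this inequality is strict and the cosmological constant is non-negative, the second law holds to all orders for \emph{every} choice of higher-order constitutive relations (Sec.~\ref{sec:higher}).
\item The strict inequality can be solved near a state if and only if all hydrodynamic modes are damped at order $k^2$ in that state (Sec.~\ref{sec:modes}).
\item With background gauge fields, the equality of \cite{Son} for the chiral vortical coefficient becomes an inequality (Sec.~\ref{sec:gauge}).
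\end{enumerate}
The completion of squares is the method of \cite{B13,GL}. What is new is that the entropy production can be made positive definite in \emph{all} first derivatives, including the hydrostatic ones, after which no term is left that could obstruct the method. The extra current acts like the compensating function of Shizuta and Kawashima \cite{SK} for hyperbolic-parabolic systems, in a local, covariant and nonlinear form.

\section{Canonical approach on a fixed background}

We consider a test fluid in $d+1$ dimensions, with $d\geq2$ and mostly plus signature. The background is one of the following:
\begin{itemize}
\item any Einstein spacetime with $d=3$, for instance Kerr or a gravitational wave in vacuum;
\item a spacetime of constant curvature with any $d$.
\end{itemize}
In both cases $R_{\mu\nu}=\lambda g_{\mu\nu}$ with $\lambda$ constant, and $\lambda>0$ for de Sitter space. Until Sec.~\ref{sec:gauge} there are no gauge fields and all tensors are parity even.

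\subsection{Constitutive relations}
Write $w=\epsilon+P$ and $\alpha=\mu/T$. We use $(P,\alpha)$ as thermodynamic variables, ranging over an open set $\cU$. On $\cU$ we assume that $T>0$, that $w>0$, and that the entropy density $s(\epsilon,n)$ has a negative definite Hessian.

A \emph{local tensor} is a polynomial in $g$, $u$, the covariant derivatives of $(P,\alpha,u)$, and the Riemann tensor with its covariant derivatives. Its coefficients are smooth functions on $\cU$. The \emph{order} of a term is its number of derivatives, with curvature counting as two.

Set $\Delta^{\mu\nu}=g^{\mu\nu}+u^\mu u^\nu$, $D=u\cdot\nabla$, $\np^\mu=\Delta^{\mu\nu}\nabla_\nu$ and $c_d=(d-1)/d$. Shear, vorticity, expansion and acceleration are defined by
\begin{equation}\label{decomp}
\nabla_\mu u_\nu=\tfrac12\sigma_{\mu\nu}+\Omega_{\mu\nu}+\tfrac1d\,\theta\Delta_{\mu\nu}-u_\mu a_\nu\,.
\end{equation}
In the Landau frame,
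\begin{equation}
T^{\mu\nu}=\epsilon u^\mu u^\nu+P\Delta^{\mu\nu}+\Pi^{\mu\nu}\,,\qquad J^\mu=nu^\mu+\cJ^\mu\,,
\end{equation}
where $\Pi$ and $\cJ$ are transverse formal series of local tensors,
\begin{subequations}\label{const}
\begin{align}
\Pi^{\mu\nu}&=-\eta\,\sigma^{\mu\nu}-\zeta\,\theta\Delta^{\mu\nu}+\mathcal O(\partial^2)\,,\\
\cJ^\mu&=-\sigma T\,\np^\mu\alpha+\chi_T\np^\mu T+\mathcal O(\partial^2)\,.
\end{align}
\end{subequations}
Nothing is assumed about the signs of the coefficients or about the higher-order terms. A neutral fluid is covered by deleting $\alpha$ and $\cJ$ throughout.

The conservation laws read
\begin{equation}\label{eom}
D\epsilon+w\theta=-\Pi^{\mu\nu}\nabla_\mu u_\nu\,,\quad
Dn+n\theta=-\nabla\cdot\cJ\,,\quad
wa^\mu+\np^\mu P=-\Delta^\mu_{\ \nu}\nabla_\rho\Pi^{\rho\nu}\,.
\end{equation}
We write $\doteq$ for equality modulo these equations and their derivatives. They can be solved iteratively for the time derivatives. The fields and their spatial derivatives at a point are then free data.

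\subsection{Perfect fluid}
Let $H$ be minus the Hessian of $s(\epsilon,n)$, a positive definite bilinear form. Introduce the vectors $e_1=(w,n)$ and $e_2=(0,1)$ in the $(\epsilon,n)$ plane. The relations $ds=d\epsilon/T-\alpha\,dn$ and $dP/T=-w\,d(1/T)+n\,d\alpha$ give
\begin{equation}\label{H}
dP=T\,H(e_1,\cdot)\,,\qquad d\alpha=H(e_2,\cdot)\,.
\end{equation}
Define
\begin{equation}
c_s^2=\frac TwH(e_1,e_1)\,,\quad
\kappa=H(e_1,e_2)=\frac1T\Big(\frac{\partial P}{\partial n}\Big)_\epsilon\,,\quad
\gamma=H(e_2,e_2)-\frac{\kappa^2}{H(e_1,e_1)}\,.
\end{equation}
Both $c_s^2$ and $\gamma$ are positive, the latter by the Cauchy-Schwarz inequality.

A perfect fluid obeys $D(\epsilon,n)=-\theta e_1$, so that
\begin{equation}\label{ideal}
DP=-wc_s^2\,\theta\,,\qquad D\alpha=-\kappa\,\theta\,,\qquad \np^\mu P=-wa^\mu\,.
\end{equation}
The independent one-derivative data are therefore
\begin{equation}
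X=(\sigma_{\mu\nu},\ \Omega_{\mu\nu},\ \theta,\ a_\mu,\ \np^\mu\alpha)\,.
\end{equation}
Using $\np T=-Ta-(nT^2/w)\np\alpha$, the first-order current becomes
\begin{equation}\label{J1}
\cJ_{(1)}^\mu=-T\big(\ts\,\np^\mu\alpha+\chi_T\,a^\mu\big)\,,\qquad \ts=\sigma+\frac{nT}{w}\chi_T\,.
\end{equation}

\subsection{Entropy current}\label{sec:entropy}
An entropy current is a formal series $S^\mu=su^\mu+S_{(1)}^\mu+S_{(2)}^\mu+\dots$ of local vectors. Its divergence starts at order two on shell. We use two versions of the second law on $\cU$.
\begin{itemize}
\item It holds \emph{at leading order} if, for some $S^\mu$, the order-two part of $\nabla\cdot S$ is non-negative for all values of the free data.
\item It holds \emph{to all orders} if, for some $S^\mu$, the whole series $\nabla\cdot S$ equals on shell a sum of squares of formal series with non-negative weights. This is the sense used in \cite{B13,HLR,GL}.
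\end{itemize}
We derive necessary conditions from the weak version and prove sufficiency for the strong one.

Two exact identities are needed. The first two equations in \eqref{eom} give
\begin{equation}\label{can}
\nabla_\mu(su^\mu-\alpha\cJ^\mu)\doteq-\frac1T\Pi^{\mu\nu}\nabla_\mu u_\nu-\cJ\cdot\nabla\alpha\,.
\end{equation}
The Ricci identity gives $\nabla\cdot a=D\theta+\nabla_\mu u_\nu\nabla^\nu u^\mu+R_{\mu\nu}u^\mu u^\nu$. With \eqref{decomp}, this is Raychaudhuri's equation in the form
\begin{equation}\label{ray}
\nabla_\mu(\theta u^\mu-a^\mu)=c_d\,\theta^2-\tfrac14\sigma_{\mu\nu}\sigma^{\mu\nu}+\Omega_{\mu\nu}\Omega^{\mu\nu}-R_{\mu\nu}u^\mu u^\nu\,.
\end{equation}

There are three independent first-order vectors. As in \cite{BBMY}, the general correction is thus
\begin{equation}
S^\mu_{(1)}=-\alpha\cJ^\mu_{(1)}+\nu\,(\theta u^\mu-a^\mu)+b_1\np^\mu P+b_2\np^\mu\alpha\,,
\end{equation}
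with $\nu$, $b_1$ and $b_2$ functions on $\cU$. At a point where $X=0$, the order-two part of the divergence is
\[
b_1\Delta^{\mu\nu}\nabla_\mu\nabla_\nu P+b_2\Delta^{\mu\nu}\nabla_\mu\nabla_\nu\alpha-\nu R_{\mu\nu}u^\mu u^\nu\,.
\]
The two spatial Laplacians are free data, so $b_1=b_2=0$.

Let $\nu_P$ and $\nu_\alpha$ denote the partial derivatives of $\nu$. By \eqref{ideal}, at order two,
\[
(\theta u-a)\cdot\nabla\nu=-(wc_s^2\nu_P+\kappa\nu_\alpha)\,\theta^2+w\nu_P\,a^2-\nu_\alpha\,a\cdot\np\alpha\,.
\]
Adding \eqref{can} and $\nu$ times \eqref{ray}, we find that the order-two part of $\nabla\cdot S$ is $\Sigma(X)-\nu R_{\mu\nu}u^\mu u^\nu$, where
\begin{equation}\label{Sigma}
\Sigma(X)=\Big(\frac{\eta}{2T}-\frac\nu4\Big)\sigma_{\mu\nu}\sigma^{\mu\nu}+\nu\,\Omega_{\mu\nu}\Omega^{\mu\nu}+A\,\theta^2+q(a,\np\alpha)\,,
\end{equation}
and
\begin{subequations}\label{Aq}
\begin{align}
A&=\frac\zeta T+c_d\,\nu-wc_s^2\,\nu_P-\kappa\,\nu_\alpha\,,\\
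q(x,y)&=w\nu_P\,x^2+(T\chi_T-\nu_\alpha)\,x\cdot y+T\ts\,y^2\,.
\end{align}
\end{subequations}
On our backgrounds the curvature term equals $\nu\lambda$. Taking $X=0$ shows that $\nu\lambda\geq0$. Rescaling $X$ shows that $\Sigma\geq0$, and in particular that $\nu\geq0$.

If $\lambda<0$, these conditions force $\nu=0$. Then $q$ has no $x^2$ term, which requires $\chi_T=0$, and the remaining conditions are those of \eqref{textbook}. We have proved the following.

\result{1}{For $\lambda\geq0$, the second law holds at leading order on $\cU$ if and only if there is a smooth function $\nu$ on $\cU$ such that
\begin{equation}\label{ineq}
0\leq\nu\leq\frac{2\eta}T\,,\qquad A\geq0\,,\qquad q\ \text{is positive semidefinite}\,.
\end{equation}
For $\lambda<0$, it holds at leading order if and only if \eqref{textbook} does.}

We call $\nu$ a \emph{strict solution} if $0<\nu<2\eta/T$, $A>0$ and $q$ is positive definite. Equivalently, $\Sigma$ is positive definite in all of $X$. The canonical choice $\nu=0$ is never strict, because it produces no entropy from $\Omega$ or $a$.

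\subsection{Higher orders}\label{sec:higher}
Suppose that $\nu$ is a strict solution on $\cU$. Collect all first derivatives in $Z=(\nabla u,\nabla P,\nabla\alpha)$. Let $\cI_m$ be the set of formal series in which every term has order at least $m$ and contains a factor $\nabla^kZ$ with $k\geq0$. Let $\cI^2_m$ be the subset in which every term contains two such factors. Differentiation, and multiplication by a local tensor, do not reduce the number of these factors.

\emph{Curvature.} The Ricci identity expresses $R_{\mu\nu\rho\sigma}u^\sigma$ through $[\nabla_\mu,\nabla_\nu]u_\rho$, so this tensor lies in $\cI_2$. So does $\lambda=-R_{\mu\nu}u^\mu u^\nu$. In constant curvature it follows that the Riemann tensor lies in $\cI_2$.

For $d=3$ it remains to treat the fully transverse projection $r_{\mu\nu\rho\sigma}$ of the Riemann tensor. This is an algebraic curvature tensor in three dimensions, so it is a linear function of its contraction
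\[
\Delta^{\mu\rho}r_{\mu\nu\rho\sigma}=\lambda\Delta_{\nu\sigma}+u^\mu u^\rho R_{\mu\nu\rho\sigma}\in\cI_2\,.
\]
Thus the Riemann tensor again lies in $\cI_2$. Every local tensor of positive order can therefore be written as an element of $\cI_1$. In particular $\Pi,\cJ\in\cI_1$, whatever their higher-order terms.

\emph{Starting point.} The right-hand sides of \eqref{eom} lie in $\cI_2$. Hence
\begin{equation}\label{H1}
Z\doteq MX+\cI_2\,,
\end{equation}
where $M$ is the linear map of order zero defined by \eqref{decomp} and \eqref{ideal}. Take the current
\begin{equation}\label{S3}
S_3^\mu=su^\mu-\alpha\cJ^\mu+\nu(\theta u^\mu-a^\mu)\,,
\end{equation}
with the full series $\cJ$. By \eqref{can} and \eqref{ray}, its divergence is $\nu\lambda$ plus an element of $\cI^2_2$. Substituting \eqref{H1} in the order-two terms of the latter gives
\begin{equation}\label{H2}
\nabla\cdot S_3\doteq\Sigma(X)+\nu\lambda+\cI_3^2\,.
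\end{equation}
The rest of the argument uses only \eqref{H1}, \eqref{H2} and the positivity of $\Sigma$.

\emph{Induction.} Assume that for some $m\geq3$ we have a current $S_m$ and a tensor $Y_m\in\cI_2$, of the same type as $X$, such that
\begin{equation}\label{ind}
\nabla\cdot S_m\doteq\Sigma(X+Y_m)+\nu\lambda+\mathcal R\,,\qquad\mathcal R\in\cI^2_m\,.
\end{equation}
For $m=3$ this is \eqref{H2}, with $Y_3=0$.

Each term of order $m$ in $\mathcal R$ is the contraction of some $\nabla^kZ$ with an element of $\cI_1$. We move the $k$ derivatives onto the second factor by the Leibniz rule. This gives
\[
\mathcal R=\nabla\cdot K+Z\cdot W+\cI^2_{m+1}\,,
\]
where $K$ and $W$ have order $m-1$ and $W\in\cI_{m-1}$. By \eqref{H1},
\[
Z\cdot W\doteq X\cdot M^{\mathsf T}W+\cI^2_{m+1}\,.
\]
The matrix of $\Sigma$ is invertible, with a smooth inverse on $\cU$. So there is a local tensor $y\in\cI_{m-1}$, of the same type as $X$, with $X\cdot M^{\mathsf T}W=2\Sigma(X,y)$. Here $\Sigma(\cdot,\cdot)$ is the associated symmetric bilinear form.

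Set $S_{m+1}=S_m-K$ and $Y_{m+1}=Y_m+y$. Then
\[
\nabla\cdot S_{m+1}\doteq\Sigma(X+Y_{m+1})+\nu\lambda-2\Sigma(Y_m,y)-\Sigma(y)+\cI^2_{m+1}\,.
\]
The term $\Sigma(Y_m,y)$ has order at least $m+1$, and $\Sigma(y)$ has order $2m-2\geq m+1$. Both lie in $\cI^2_{m+1}$, which proves \eqref{ind} for $m+1$.

Step $m$ changes $S$ and $Y$ only at order $m-1$. Both therefore converge as formal series.

\result{2}{Let $\lambda\geq0$ and suppose that \eqref{ineq} has a strict solution on $\cU$. For every choice of the terms of order two and higher in \eqref{const}, there are formal series $S^\mu=su^\mu+\mathcal O(\partial)$ and $Y=\mathcal O(\partial^2)$ of local tensors such that
\begin{equation}\label{allorders}
\nabla_\mu S^\mu\doteq\Sigma(X+Y)+\nu\lambda\,.
\end{equation}
Hence the second law holds to all orders on $\cU$.}

The construction does not depend on which of the allowed backgrounds is chosen. In $3+1$ dimensions a single current serves for all Einstein spacetimes with $\lambda\geq0$.

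\subsection{Hydrostatic conditions}\label{sec:static}
Result 2 applies to ordinary fluids. Suppose that $\eta>0$, $\sigma>0$, $\zeta\geq0$ and $\chi_T=0$ on a compact set of states. Take
\[
\nu=\nu_0\,e^{bP}\,.
\]
Choose $b>0$ so that $b\,wc_s^2<c_d$ on this set, and then $\nu_0>0$ so that $\nu<2\eta/T$. We obtain
\[
A=\frac\zeta T+\nu\,(c_d-b\,wc_s^2)>0\,,\qquad q=wb\nu\,x^2+T\sigma\,y^2\,,
\]
so $\nu$ is a strict solution on a neighbourhood of the set. This includes $\zeta=0$, where the invertibility assumed in \cite{GL} can fail.

For such a fluid all higher-order coefficients are free. For example, two of the five relations of \cite{B12} fix the coefficients of $\Omega_{\rho\sigma}\Omega^{\rho\sigma}\Delta^{\mu\nu}$ and $a^2\Delta^{\mu\nu}$ in $\Pi^{\mu\nu}$. Both terms are present in flat space. Yet neither relation follows from the second law there, or on all vacuum spacetimes taken together.

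Our formulas also show what must be added to recover \eqref{textbook}. Either of the following is enough.
\begin{enumerate}
\item The second law is imposed on one metric with $R_{\mu\nu}v^\mu v^\nu>0$ for one timelike vector $v$ at one point. The derivation of \eqref{Sigma} holds for any metric. Taking $u\propto v$ and $X=0$ gives $\nu\leq0$, and hence $\nu=0$.
\item The leading entropy production is required to vanish for rigid rotation in Minkowski space. On the rotation axis the only non-zero component of $X$ is $\Omega$. The production there is $\nu\,\Omega_{\mu\nu}\Omega^{\mu\nu}$, so again $\nu=0$.
\end{enumerate}
The second item explains the mechanism. For $\nu>0$ a rotating equilibrium produces entropy at a steady rate, and the flux $-\nu a^\mu$ carries it away from the axis. A local inequality cannot forbid this.

\section{Linear response theory}

\subsection{Modes and linear stability}\label{sec:modes}
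We now eliminate $\nu$. Linearize about a fluid at rest in Minkowski space, with perturbations proportional to $e^{-i\omega t+ikx}$. In the longitudinal sector we use $\delta P$, the velocity $v$ and the combination $\psi=\delta\alpha-\kappa\,\delta P/(wc_s^2)$. Equations \eqref{eom}, \eqref{H} and \eqref{J1} give, up to terms with three derivatives,
\begin{subequations}
\begin{align}
\partial_t\delta P+wc_s^2\,\partial_xv+T\kappa\,\partial_x\cJ^x&=0\,,\\
w\,\partial_tv+\partial_x\delta P-(\zeta+2c_d\eta)\,\partial_x^2v&=0\,,\\
\partial_t\psi+\gamma\,\partial_x\cJ^x&=0\,,
\end{align}
\end{subequations}
where
\[
\cJ^x=-T\ts\,\partial_x\psi+\frac Tw\Big(\chi_T-\frac{\kappa\ts}{c_s^2}\Big)\partial_x\delta P\,.
\]
The perfect-fluid speeds $\pm c_s$ and $0$ are distinct, so non-degenerate perturbation theory in $k$ applies. Together with the transverse sector, it gives up to $\mathcal O(k^3)$
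\begin{equation}\label{modes}
\omega_{\rm shear}=-i\frac\eta wk^2\,,\qquad
\omega_{\rm diff}=-i\mathcal Dk^2\,,\qquad
\omega_{\rm sound}=\pm c_sk-\frac i2\Gamma k^2\,,
\end{equation}
with
\begin{equation}\label{damping}
\mathcal D=\gamma T\ts\,,\qquad
w\Gamma=\zeta+2c_d\,\eta-T^2\kappa\chi_T+\frac{T^2\kappa^2}{c_s^2}\,\ts\,.
\end{equation}

The link with the entropy current is the identity
\begin{equation}\label{key}
A+q\Big(c_s,-\frac{\kappa}{c_s}\Big)+c_d\Big(\frac{2\eta}T-\nu\Big)=\frac{w\Gamma}{T}\,.
\end{equation}
It follows from \eqref{Aq}, since $\nu$, $\nu_P$ and $\nu_\alpha$ all cancel on the left.

If \eqref{ineq} holds, each term on the left is non-negative, so $\Gamma\geq0$. We also have $\eta\geq0$ directly, and $\mathcal D\geq0$ because $q(0,1)=T\ts$. For a strict solution all three inequalities are strict.

Conversely, suppose that $\eta$, $\mathcal D$ and $\Gamma$ are positive at one state. Choose $\delta>0$ with $\delta<2\eta/T$ and $(c_s^2+c_d)\,\delta<w\Gamma/T$. Let $\nu$ be the affine function of $(P,\alpha)$ whose value and derivatives at that state are
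\begin{equation}\label{choice}
\nu=\frac{2\eta}T-\delta\,,\qquad
\nu_\alpha=T\chi_T-\frac{2T\kappa\ts}{c_s^2}\,,\qquad
\nu_P=\frac1w\Big(\frac{T\kappa^2\ts}{c_s^4}+\delta\Big)\,.
\end{equation}
At that state $0<\nu<2\eta/T$, and
\[
q(x,y)=T\ts\Big(y+\frac{\kappa}{c_s^2}x\Big)^2+\delta\,x^2\,,\qquad
A=\frac{w\Gamma}T-(c_s^2+c_d)\,\delta>0\,,
\]
where the value of $A$ comes from \eqref{key}. By continuity $\nu$ is a strict solution on a neighbourhood of the state. Results 1 and 2 now give our main conclusion.

\result{3}{Let $\lambda\geq0$. If the second law holds at leading order on $\cU$, then
\begin{equation}\label{main}
\eta\geq0\,,\qquad\mathcal D\geq0\,,\qquad\Gamma\geq0
\end{equation}
throughout $\cU$. If these three inequalities are strict at a state, then the second law holds to all orders on a neighbourhood of that state, for every choice of higher-order constitutive relations. The neighbourhood depends only on the equation of state and the first-order coefficients.}

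\subsection{Onsager relations and bulk viscosity}
Time reversal requires $\chi_T=0$ \cite{Kovtun,MS}, whereas \eqref{main} does not. The Onsager relation is therefore an independent assumption on these backgrounds. So is $\zeta\geq0$: for a neutral fluid, \eqref{main} says only that $\eta\geq0$ and $\zeta\geq-2c_d\,\eta$.

The violations need not be confined to a small set of states. Take $d=3$ and $\epsilon=3P$, so that $\kappa=0$ and $wc_s^2=4P/3$. For any smooth positive function $f$ and any $\ts>0$, set
\begin{equation}
\nu=P^{1/4}f(\alpha)\,,\qquad\eta=T\nu\,,\qquad\zeta=-\frac{T\nu}6\,,\qquad\chi_T=\frac{P^{1/4}f'(\alpha)}T\,.
\end{equation}
Then
\[
\Sigma=\nu\Big(\tfrac14\sigma_{\mu\nu}\sigma^{\mu\nu}+\Omega_{\mu\nu}\Omega^{\mu\nu}+\tfrac16\theta^2+a^2\Big)+T\ts\,(\np\alpha)^2
\]
is positive definite everywhere. This fluid obeys the second law to all orders on its whole state space. Its bulk viscosity is negative in every state, and $\chi_T\neq0$ wherever $f'\neq0$.

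On a large set of states, however, \eqref{ineq} contains more than \eqref{main}. Consider an isentrope, that is, an integral curve of $e_1$, with $s>0$. Since $ds(e_1)=s$, along this curve $wc_s^2\nu_P+\kappa\nu_\alpha=s\,d\nu/ds$. The condition $A\geq0$ becomes
\[
s\frac{d}{ds}\big(\nu s^{-c_d}\big)\leq\frac{\zeta}{Ts^{c_d}}\,.
\]
Integrating and using $0\leq\nu\leq2\eta/T$ gives, for every segment $s_1<s_2$ inside $\cU$,
\begin{equation}\label{sumrule}
\int_{s_1}^{s_2}\frac{\zeta}{Ts^{c_d}}\,\frac{ds}s\ \geq\ -\frac{2\eta}{Ts^{c_d}}\bigg|_{s=s_1}\,.
\end{equation}
For a neutral fluid with $s\propto T^d$, this excludes a constant negative $\zeta/s$ at all temperatures, even when $\Gamma>0$. The restriction to a neighbourhood in Result 3 therefore cannot be dropped in general.

\subsection{Gauge fields and anomalous transport}\label{sec:gauge}
Finally we take Minkowski space with $d=3$, allow parity-odd terms, and add a background field $F_{\mu\nu}$ of order one. The equations of motion are
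\[
\partial_\mu T^{\mu\nu}=F^{\nu\lambda}J_\lambda\,,\qquad\partial\cdot J=C\,E\cdot B\,,
\]
with a constant anomaly coefficient $C$. We use $(T,\alpha)$ as variables, ranging over a rectangle, and define
\begin{gather*}
E^\mu=F^{\mu\nu}u_\nu\,,\qquad B^\mu=\tfrac12\epsilon^{\mu\nu\rho\sigma}u_\nu F_{\rho\sigma}\,,\qquad
\Omega^\mu=\tfrac12\epsilon^{\mu\nu\rho\sigma}u_\nu\partial_\rho u_\sigma\,,\\
\mathcal V_\mu=E_\mu-T\partial_\mu\alpha\,,\qquad V^\mu=\Delta^{\mu\nu}\mathcal V_\nu\,.
\end{gather*}
Then $\Omega_{\mu\nu}\Omega^{\mu\nu}=2\Omega\cdot\Omega$, and the following identities hold off shell:
\begin{equation}\label{divs}
\partial\cdot\Omega=2\,a\cdot\Omega\,,\qquad\partial\cdot B=a\cdot B-2\,\Omega\cdot E\,.
\end{equation}

It is convenient to use the frame of \cite{Logan}. We add $\mathcal Q^\mu u^\nu+\mathcal Q^\nu u^\mu$ to $T^{\mu\nu}$ and $j^\mu$ to $J^\mu$, where
\[
\mathcal Q^\mu=C\big(\tfrac12\mu^2B^\mu+\tfrac23\mu^3\Omega^\mu\big)\,,\qquad j^\mu=C\big(\mu B^\mu+\mu^2\Omega^\mu\big)\,.
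\]
By \eqref{divs},
\begin{equation}\label{anom}
\partial\cdot j-C\,E\cdot B=\mathcal A\,,\qquad \partial\cdot\mathcal Q+a\cdot\mathcal Q-E\cdot j=\mu\mathcal A\,,
\end{equation}
with $\mathcal A=C(B+2\mu\Omega)\cdot(\partial\mu+\mu a-E)$. These terms enter the charge and energy equations and cancel in the entropy balance. So \eqref{can} still holds, with $-\cJ\cdot\nabla\alpha$ replaced by $\cJ\cdot V/T$.

The general first-order current is now
\begin{equation}
\cJ_{(1)}^\mu=\sigma V^\mu+\chi_T\,\pp^\mu T+\chi_\alpha\,\pp^\mu\alpha+\delta\xi\,\Omega^\mu+\delta\xi_B\,B^\mu\,.
\end{equation}
In the Landau frame the chiral vortical and chiral magnetic coefficients are
\[
\xi=C\Big(\mu^2-\frac{2n\mu^3}{3w}\Big)+\delta\xi\,,\qquad
\xi_B=C\Big(\mu-\frac{n\mu^2}{2w}\Big)+\delta\xi_B\,.
\]
Thus $\delta\xi$ and $\delta\xi_B$ measure the departure from the values of Son and Sur\'owka \cite{Son}.

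\emph{Leading order.} As in Sec.~\ref{sec:entropy}, multiples of $\pp T$, $\pp\alpha$ and $E$ cannot be added to $-\alpha\cJ_{(1)}$, because their divergences contain independent free data. This leaves
\[
S^\mu_{(1)}=-\alpha\cJ^\mu_{(1)}+\nu(\theta u^\mu-a^\mu)+h\,\Omega^\mu+h_BB^\mu\,.
\]
We compute the divergence with \eqref{ray}, \eqref{divs} and the perfect-fluid relations
\[
a=-\frac{\pp T}T+\frac nwV\,,\qquad DT=-TP_\epsilon\,\theta\,,\qquad P_\epsilon=\Big(\frac{\partial P}{\partial\epsilon}\Big)_n\,.
\]
The result is a quadratic form in $\sigma_{\mu\nu}$, $\theta$, $\Omega$, $\pp T$, $V$, $\pp\alpha$ and $B$. It contains neither $(\pp\alpha)^2$ nor $B^2$, so every term involving $\pp\alpha$ or $B$ must vanish:
\begin{align*}
\pp\alpha\cdot\pp T:&\quad\partial_\alpha\nu=0\,,&
B\cdot\pp\alpha:&\quad\partial_\alpha h_B=0\,,\\
\pp\alpha\cdot V:&\quad\chi_\alpha=\frac{nT}w\,\partial_\alpha\nu\,,&
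B\cdot\pp T:&\quad T\partial_Th_B=h_B\,,\\
\pp\alpha\cdot\Omega:&\quad\partial_\alpha h=2Th_B\,,&
B\cdot V:&\quad\delta\xi_B=-\frac{nT}wh_B\,.
\end{align*}
Hence $\nu=\nu(T)$, $\chi_\alpha=0$, $h_B=h_0T$ and $h=T^2\big(2h_0\alpha+\varphi(T)\big)$, with $h_0$ constant. What remains is
\begin{align}\label{SigmaF}
\Sigma_F={}&\Big(\frac\eta{2T}-\frac\nu4\Big)\sigma_{\mu\nu}\sigma^{\mu\nu}
+\Big(\frac\zeta T+\frac{2\nu}3-TP_\epsilon\nu'\Big)\theta^2
+2\nu\,\Omega\cdot\Omega+\frac{\nu'}T(\pp T)^2+\frac\sigma TV^2\nonumber\\
&+\Big(\frac{\chi_T}T-\frac{n\nu'}w\Big)V\cdot\pp T+\frac{\hat\xi}T\,\Omega\cdot V+T^2\varphi'\,\Omega\cdot\pp T\,,
\end{align}
where
\[
\hat\xi=\delta\xi-2h_0T^2+\frac{2nT}{w}h\,.
\]
For $\nu=0$, positivity requires $\hat\xi=0$ and a constant $\varphi$. This is the result of \cite{Son}, with the two integration constants of \cite{Neiman}. For general $\nu$, the $(\Omega,V)$ block gives only $\hat\xi^2\leq8\nu T\sigma\leq16\,\eta\sigma$.

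\emph{All orders.} Take $\chi_T=\chi_\alpha=\delta\xi_B=0$ and $h=h_B=0$. Suppose that at some state $\eta>0$, $\sigma>0$, $\zeta\geq0$ and $\delta\xi^2<16\,\eta\sigma$. Choose the value of $\nu$ there so that
\[
\frac{\delta\xi^2}{8T\sigma}<\nu<\frac{2\eta}T\,,
\]
and take $\nu'>0$ small. The coefficient of $\theta^2$ in \eqref{SigmaF} is then positive. So is the Schur complement of the vector block,
\[
\frac\sigma T-\frac{\delta\xi^2}{8\nu T^2}-\frac{Tn^2\nu'}{4w^2}\,.
\]
Thus $\Sigma_F$ is positive definite near that state in $X=(\sigma_{\mu\nu},\theta,\Omega,\pp T,V)$.

Define $\cI_m$ and $\cI_m^2$ as before, now with $Z=(\partial u,\partial T,\mathcal V)$. Let the higher-order terms of $\Pi$ and $\cJ$ be arbitrary elements of $\cI_2$, for instance zero. The current \eqref{S3} has its divergence in $\cI_2^2$, so \eqref{H2} follows once \eqref{H1} is verified. For this we need all corrections to the perfect-fluid equations to lie in $\cI_2$.
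\begin{itemize}
\item Those containing $\Pi$ or $\cJ$ do, because $\Pi,\cJ\in\cI_1$.
\item So does $\mathcal A$, because $\partial\mu-E=\alpha\,\partial T-\mathcal V$.
\item The remaining corrections are the transverse parts of $D\mathcal Q^\mu$, $\theta\mathcal Q^\mu$, $\mathcal Q\cdot\partial u^\mu$ and $F^{\mu\nu}j_\nu$ in the momentum equation. The transverse part of $F^{\mu\nu}B_\nu$ vanishes, and $D\mu=\alpha DT-u\cdot\mathcal V$. The Bianchi identity gives $\mathcal L_{u/T}F=-d(\mathcal V/T)$, so $DB\in\cI_2$. All four terms therefore lie in $\cI_2$.
\end{itemize}
The induction of Sec.~\ref{sec:higher} now applies unchanged.

\result{4}{In flat space with background gauge fields, the second law at leading order requires $\chi_\alpha=0$, $\delta\xi_B=-h_0nT^2/w$ and $\hat\xi^2\leq16\,\eta\sigma$. In particular, if $\delta\xi_B$ vanishes identically, then at every state with $n=0$
\begin{equation}\label{cve}
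|\delta\xi|\leq4\sqrt{\eta\sigma}\,.
\end{equation}
Conversely, let $\chi_T=\chi_\alpha=\delta\xi_B=0$, and let the higher-order terms lie in $\cI_2$. Near any state with $\eta,\sigma>0$, $\zeta\geq0$ and $|\delta\xi|<4\sqrt{\eta\sigma}$, the second law holds to all orders. The constant in \eqref{cve} is therefore sharp.}

\section{Summary}

We have removed two restrictions from the flat-space derivation of \eqref{textbook}: the canonical form of the entropy current and the truncation at first order. On Minkowski space, on de Sitter space and on all four-dimensional vacuum spacetimes, the second law implies that the three damping constants in \eqref{modes} are non-negative. Near any state where they are positive, it implies nothing further, at any order of the nonlinear theory. The equalities usually credited to it need an extra input. For $\chi_T=0$ and for the chiral vortical coefficient, it is enough to demand that rigid rotation produce no entropy.

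These are statements about what a postulate implies. Fluids that come from a unitary, time-reversal invariant microscopic theory do obey \eqref{textbook}, and we do not propose the currents with $\nu>0$ as their physical entropy.

Three limitations remain. The identity \eqref{allorders} is one of formal series, as in the earlier all-order results, and we make no claim about convergence. On a large set of states the criterion is the differential inequality \eqref{ineq}, which is stronger than mode damping, as \eqref{sumrule} shows. Finally, we have not classified the higher-order constraints in the borderline cases where \eqref{ineq} has solutions but no strict one.

\begin{thebibliography}{99}

\bibitem{Eckart} C.~Eckart, ``The thermodynamics of irreversible processes. III,'' Phys. Rev. \textbf{58} (1940) 919.

\bibitem{Landau} L.~D.~Landau and E.~M.~Lifshitz, \emph{Fluid Mechanics}, 2nd ed., Pergamon, 1987.

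\bibitem{Son} D.~T.~Son and P.~Sur\'owka, ``Hydrodynamics with triangle anomalies,'' Phys. Rev. Lett. \textbf{103} (2009) 191601, arXiv:0906.5044.

\bibitem{Neiman} Y.~Neiman and Y.~Oz, ``Relativistic hydrodynamics with general anomalous charges,'' JHEP \textbf{03} (2011) 023, arXiv:1011.5107.

\bibitem{BBMY} J.~Bhattacharya, S.~Bhattacharyya, S.~Minwalla and A.~Yarom, ``A theory of first order dissipative superfluid dynamics,'' JHEP \textbf{05} (2014) 147, arXiv:1105.3733.

\bibitem{Romatschke} P.~Romatschke, ``Relativistic viscous fluid dynamics and non-equilibrium entropy,'' Class. Quant. Grav. \textbf{27} (2010) 025006, arXiv:0906.4787.

\bibitem{B12} S.~Bhattacharyya, ``Constraints on the second order transport coefficients of an uncharged fluid,'' JHEP \textbf{07} (2012) 104, arXiv:1201.4654.

\bibitem{Novak} I.~Novak, J.~Sonner and B.~Withers, ``Hydrodynamics without boosts,'' arXiv:1911.02578.

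\bibitem{Salazar} J.~F.~Salazar, A.~L.~Garc\'ia-Perciante and O.~Sarbach, ``General first-order constitutive equations for a relativistic dissipative multi-component fluid in the presence of a weak background electromagnetic field,'' arXiv:2609.16325.

\bibitem{Gallegos} D.~Gallegos, R.~Klein and A.~Yarom, ``Spin density from second order transport in fluids,'' arXiv:2609.23399.

\bibitem{MS} L.~Martinoia and R.~Singh, ``A note on the canonical approach to hydrodynamics and linear response theory,'' arXiv:2408.10698.

\bibitem{Kovtun} P.~Kovtun, ``Lectures on hydrodynamic fluctuations in relativistic theories,'' J. Phys. A \textbf{45} (2012) 473001, arXiv:1205.5040.

\bibitem{Muller} I.~M\"uller, ``On the entropy inequality,'' Arch. Ration. Mech. Anal. \textbf{26} (1967) 118.

\bibitem{Paolucci} S.~Paolucci, Phys. Rev. Fluids \textbf{10} (2025) L061401.

\bibitem{Banerjee} N.~Banerjee, J.~Bhattacharya, S.~Bhattacharyya, S.~Jain, S.~Minwalla and T.~Sharma, ``Constraints on fluid dynamics from equilibrium partition functions,'' JHEP \textbf{09} (2012) 046, arXiv:1203.3544.

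\bibitem{Jensen} K.~Jensen, M.~Kaminski, P.~Kovtun, R.~Meyer, A.~Ritz and A.~Yarom, ``Towards hydrodynamics without an entropy current,'' Phys. Rev. Lett. \textbf{109} (2012) 101601, arXiv:1203.3556.

\bibitem{B13} S.~Bhattacharyya, ``Entropy current and equilibrium partition function in fluid dynamics,'' JHEP \textbf{08} (2014) 165, arXiv:1312.0220.

\bibitem{HLR} F.~M.~Haehl, R.~Loganayagam and M.~Rangamani, ``Adiabatic hydrodynamics: The eightfold way to dissipation,'' JHEP \textbf{05} (2015) 060, arXiv:1502.00636.

\bibitem{GL} P.~Glorioso and H.~Liu, ``The second law of thermodynamics from symmetry and unitarity,'' arXiv:1612.07705.

\bibitem{JMPY} K.~Jensen, R.~Marjieh, N.~Pinzani-Fokeeva and A.~Yarom, ``An entropy current in superspace,'' arXiv:1803.07070.

\bibitem{SK} Y.~Shizuta and S.~Kawashima, ``Systems of equations of hyperbolic-parabolic type with applications to the discrete Boltzmann equation,'' Hokkaido Math. J. \textbf{14} (1985) 249.

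\bibitem{Logan} R.~Loganayagam, ``Anomaly induced transport in arbitrary dimensions,'' arXiv:1106.0277.

\end{thebibliography}
\end{document}
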